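\documentclass[12pt]{article}

\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Local decompression at the Hall bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how much data can be stored on the nodes of a bounded-degree graph if it must be decompressed in a constant number of rounds of the LOCAL model. We show that the obvious necessary condition, a Hall-type counting bound, is also sufficient once it holds with an arbitrarily small constant slack. In particular, any subset of the edges can be stored with $\lfloor d/2\rfloor+1$ bits on each node of degree $d$, and in $3$-regular graphs three symbols per node are enough. This answers a question of Balliu et al., who asked whether two bits suffice. We also settle the case of zero slack for regular graphs. This gives the exact optimal alphabet size for every degree, and shows that $\lfloor d/2\rfloor+1$ bits are necessary.
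\end{abstract}

\section{Introduction}

Balliu, Brandt, Kuhn, Nowicki, Olivetti, Rotenberg and Suomela \cite{BBK24} posed the problem of \emph{local decompression}. An encoder that sees an entire graph writes a short label on every node. Each node must then recover its part of the encoded data by looking only to a constant distance. The constant may depend on the maximum degree but not on the size of the graph, and one decoding rule has to work in all graphs.

The basic example of such data is an arbitrary subset of the edges. In a $d$-regular graph, counting shows that $d/2$ bits per node are needed. It was proved in \cite{BBK24} that $\lceil d/2\rceil+1$ bits on a node of degree $d$ are enough, and the additive constant was left open. As a concrete case, \cite[Section 1.9, Question 4]{BBK24} asks whether two bits per node suffice in $3$-regular graphs, where their scheme does not improve on the trivial three bits.

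In this work we answer this question, as part of a general theorem about local decompression. We first define the model. We write $[q]=\{0,\ldots,q-1\}$, and $B(U,r)$ is the set of nodes at distance at most $r$ from $U$.

\begin{definition}
An \emph{instance} is a finite simple graph $G=(V,E)$ whose nodes have distinct integer identifiers, together with a source alphabet size $m_v\geq 1$ and a storage alphabet size $q_v\geq 2$ for each node $v$.

A \emph{$T$-round decoder} is a rule by which a node $v$ computes an element of $[m_v]$ from the subgraph induced on $B(v,T)$, in which each node $u$ shows its identifier, the numbers $m_u,q_u$ and a label $y_u\in[q_u]$.\footnote{Up to an additive constant in $T$, this is a deterministic $T$-round algorithm in the LOCAL model.} The decoder \emph{serves} the instance if for every $x\in\prod_v[m_v]$ there is a labeling $y\in\prod_v[q_v]$ on which every node $v$ outputs $x_v$.
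\end{definition}

Local decompression of \emph{$m$-ary edge labelings} is defined in the same way, except that the data is an element of $[m]^E$ and every node outputs the values on its incident edges. Subsets of edges are the case $m=2$.

We say that an instance satisfies the \emph{$(r,\eps)$-Hall condition} if\footnote{We write $\log$ for the binary logarithm and $\ln$ for the natural one.}
\begin{equation*}
\sum_{v\in U}\log m_v\;\leq\sum_{v\in B(U,r)}(\log q_v-\eps)\qquad\text{for every }U\subseteq V .
\end{equation*}
An instance that is served by a $T$-round decoder satisfies the $(T,0)$-Hall condition, since the outputs on $U$ are a function of the labels on $B(U,T)$.

\subsection{Our results}

Our main result is that any positive slack makes this condition sufficient.

\begin{theorem}\label{thm:main}
For all integers $\Delta\geq2$ and $b\geq 1$ and every $0<\eps\leq1$ there is a $T$-round decoder, with $T= b^{9}\Delta^{O(\log(2/\eps))}$, that serves every instance of maximum degree at most $\Delta$ that has $m_v,q_v\leq 2^b$ for all $v$ and satisfies the $(1,\eps)$-Hall condition.

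Moreover, the encoding can be chosen so that changing one source symbol changes the labels only inside a set of diameter at most $T$.
\end{theorem}

The decoder does not know the number of nodes, and it uses only the relative order of the identifiers. To handle the $(r,\eps)$-Hall condition for a constant $r>1$, apply the theorem to the power graph $G^r$, whose degrees are at most $\Delta^{r+1}$.

For edge labelings we obtain the following. Here $E(W)$ is the set of edges with both endpoints in $W$.

\begin{corollary}\label{cor:edges}
Let $\Delta,b,\eps$ be as above and let $m^\Delta\leq 2^b$. There is a decoder with $b^{9}\Delta^{O(\log(2/\eps))}$ rounds for $m$-ary edge labelings that works whenever the maximum degree is at most $\Delta$, $2\leq q_v\leq 2^b$ for all $v$, and
\begin{equation}\label{eq:edge hall}
|E(W)|\log m\;\leq\sum_{v\in W}(\log q_v-\eps)\qquad\text{for every }W\subseteq V .
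\end{equation}
In particular, any subset of the edges can be stored with $\lfloor d/2\rfloor+1$ bits on each node of degree $d$ and decompressed in $\Delta^{O(1)}$ rounds.
\end{corollary}

Thus two bits suffice in $3$-regular graphs. In fact three symbols suffice, because $\log 3>3/2$. The corollary also applies when the density of the graph is far below its degrees. For example, a subset of the edges of a forest can be stored with $3$ symbols per node, and a subset of the edges of a planar graph with $9$ symbols per node. Only the number of rounds depends on $\Delta$.

The slack cannot be dropped. For regular graphs we determine exactly what happens without it.

\begin{theorem}\label{thm:regular}
Let $d,m,q\geq2$. There is a constant-round decoder for $m$-ary edge labelings that works in all $d$-regular graphs with $q$-ary node labels if and only if
\begin{enumerate}
\item $q^2>m^d$, or
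\item $q^2=m^d$ and $m$ is a perfect square.
\end{enumerate}
The negative part holds even if the nodes know their number $n$ and the identifiers are $1,\ldots,n$.
\end{theorem}

So for subsets of edges in $d$-regular graphs, $d\geq 2$, the smallest possible alphabet has $\lfloor 2^{d/2}\rfloor+1$ symbols, and the smallest possible number of bits is $\lfloor d/2\rfloor+1$.

\subsection{Comparison to the direct schemes}

The natural way to store an edge labeling is to orient the edges and let every node store the values on its outgoing edges. The decoder must then know the orientation. Orienting by identifiers costs nothing, but it may give a node all $d$ of its edges. An almost balanced orientation cannot be computed in constant time, so it has to be described by the labels. In a $3$-regular graph half of the nodes then have two outgoing edges. With two bits per node their labels are already full, and nothing in a label tells the decoder whether it is full.

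If $m$ is a perfect square, we can avoid orientations by storing half of each symbol at each endpoint. This gives the second case of Theorem~\ref{thm:regular}. However, equal splitting is the wrong choice in irregular graphs. In a tree it puts $d/2$ symbols on a node of degree $d$, although one symbol per node is enough. The right choice depends on which way the leaves lie, and a node deep inside a large tree cannot see this. Thus, in the general case, even a good \emph{fractional} placement of the data has to be communicated to the decoder, and only the slack is available for doing so.

\subsection{Comparison to earlier works}

The closest work is \cite{BBK24}, whose bound of $\lceil d/2\rceil+1$ bits is, to our knowledge, the best previous one. Their scheme spends one bit per node on an almost balanced orientation, and they show that this advice can be made arbitrarily sparse. For odd $d$ we save a bit. For even $d$ we reduce the alphabet from $2^{d/2+1}$ to $2^{d/2}+1$ symbols, and prove that the counting bound $2^{d/2}$ cannot be attained. We know of no earlier scheme that approaches the Hall bound in general graphs.

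Several of our ingredients come from elsewhere. Reserving a rare pattern as a marker is the standard device of symbolic dynamics, as in Krieger's embedding theorem \cite{Kri82}. Sparse markers and clusterings are also used in \cite{BBK24}. Choosing a hash function to meet worst-case constraints, and making its index cheap by sharing it among many memory cells, is a technique from coding for write-once memories \cite{Shp14}.

It is known that a near-optimal fractional assignment can be described by one weight per bin \cite{AZM18,LLMV20}. The range of those weights grows with the instance, so they cannot be stored in a constant number of bits. Lemma~\ref{lem:prices} supplies what we need in addition: the ratio between neighboring weights can be bounded independently of the size of the instance.

Our lower bound begins with the Ramsey argument of Naor and Stockmeyer \cite{NS95}. The obstruction that it then finds is akin to the index of a one-dimensional cellular automaton \cite{Hed69,Kar96}. We give a direct proof that does not use that theory.

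\subsection{Notation}

Whenever several objects have the required properties, the \emph{canonical} one is the lexicographically first, with nodes ordered by identifier. Disjoint sets of nodes are ordered by their smallest identifiers. Distances and diameters are measured in $G$. For $\Delta\geq2$ we use the bound $|B(v,r)|\leq\Delta^{r+1}$.

\section{Decompression at the Hall bound}

\subsection{Our approach}

We partition the graph into connected clusters of about $K$ nodes, for a large constant $K$. Each cluster is treated as a single memory, so the slack of its nodes adds up to about $\eps K$ bits. Part of this slack pays for markers, from which the decoder recovers the clusters.

Each source symbol is then stored in one of the clusters that meet the closed neighborhood of its node. The difficulty is to say in which one. In an expander a constant fraction of the nodes lie on cluster boundaries, and a cluster may border $\Omega(K)$ other clusters. We therefore cannot afford even one bit per boundary node, or one bit per pair of neighboring clusters.

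We describe the whole assignment by $O(\log K)$ bits per cluster. First, every cluster gets a price, and every symbol is split fractionally among its possible hosts according to their prices. Only differences between neighboring prices matter. We show that these differences can be bounded by a polynomial in $K$, so it is enough to store each price modulo such a polynomial. Second, the fractional assignment is rounded by hash functions. All nodes of a cluster share one hash function, whose index takes $O(\log K)$ bits. The local lemma shows that the hash functions can be chosen so that no cluster overflows.

\subsection{Hash functions}

Let $Q\geq 8$ be a power of two and fix an identification of $\F_Q$ with $[Q]$. Let $\mathcal{H}_Q$ be the family of the $Q^6$ polynomials of degree at most $5$ over $\F_Q$. The values of a uniformly random $f\in\mathcal{H}_Q$ at distinct points are uniform and $6$-wise independent. We use the following standard moment bound.

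\begin{lemma}\label{lem:tail}
Let $X$ be a sum of $n$ random variables that take values in the real interval $[0,b]$ and are $6$-wise independent. Then $\Pr[X\geq\Ex X+\lambda]\leq 729\,n^3b^6/\lambda^6$ for every $\lambda>0$.
\end{lemma}

\begin{proof}
Center the variables and expand $\Ex(X-\Ex X)^6$. A term vanishes if some index appears in it exactly once. Every other term involves at most three indices, so there are at most $3^6n^3$ such terms, and each is at most $b^6$. Now apply Markov's inequality.
\end{proof}

\begin{lemma}[Lov\'asz local lemma \cite{EL75}, see {\cite[Chapter 5]{AS16}}]\label{lem:lll}
Consider finitely many events, each determined by a subset of a collection of independent random variables. Suppose that each event has probability at most $p$ and shares variables with at most $D-1$ other events. If $epD\leq1$, then with positive probability none of the events occurs.
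\end{lemma}

\subsection{The basic construction}\label{sec:basic}

We first show how to turn the graph into a collection of large memories that the decoder can find. We need a well-known way of cutting up a tree.

\begin{lemma}\label{lem:partition}
A connected graph with maximum degree at most $\Delta$ and at least $k$ nodes can be partitioned into connected parts, each of which has between $k$ and $(\Delta+1)k$ nodes and diameter less than $2k$.
\end{lemma}

\begin{proof}
Take a rooted spanning tree. While at least $k$ nodes remain, choose a deepest node whose subtree has at least $k$ nodes, and remove this subtree as a part. The subtrees of its children have fewer than $k$ nodes each. Hence the part has at most $\Delta k$ nodes, all within distance $k-1$ of its top node. If some nodes are left at the end, they form a connected set of fewer than $k$ nodes that is adjacent to the top node of some part. Add them to that part. They too are within distance $k-1$ of its top node.
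\end{proof}

From now on $\Delta,b,\eps$ are as in Theorem~\ref{thm:main}, and $k=\lceil\log(8/\eps)\rceil$.

\begin{lemma}\label{lem:clusters}
Let $K\geq 4b\Delta^{4k+1}/\eps$ be an integer. Let $G$ be connected, with at least $K$ nodes, maximum degree at most $\Delta$ and $2\leq q_v\leq2^b$ for all $v$. Then there are a partition of $V$ into \emph{clusters} and a set of labelings $\Sigma_C\subseteq\prod_{v\in C}[q_v]$ for each cluster $C$, with the following properties.
\begin{enumerate}
\item $K\leq|C|\leq(\Delta+1)K$, and $C$ has diameter less than $2K$.
\item $\log|\Sigma_C|\geq\sum_{v\in C}(\log q_v-\eps/2)$.
\item If every cluster $C$ carries a labeling from $\Sigma_C$, then every node can compute its own cluster $C$ and the set $\Sigma_C$ in $O(K)$ rounds, by a rule that does not depend on $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $K\geq 4k$. Let $Z$ be a maximal set of nodes whose pairwise distances exceed $3K$. The \emph{markers} are the balls $M_z=B(z,2k)$ for $z\in Z$. Assign every node to its nearest marker, breaking ties by the order of the markers. The nodes assigned to a marker form its \emph{region}.

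If $v$ is assigned to $M_z$, then so is every node on a shortest path from $v$ to $M_z$. Hence regions are connected. The region of $M_z$ is contained in $B(M_z,3K)$, by the maximality of $Z$. It contains $B(z,K)$, because a node of this ball is at distance more than $2K-2k\geq K$ from every other marker. So each region has at least $K$ nodes.

Apply Lemma~\ref{lem:partition} with parameter $K$ to split each region canonically into clusters. This gives the first property. Apply it again with parameter $k$ to split each cluster canonically into \emph{blocks}. Call a block \emph{frozen} if it meets $B(M_z,1)$ for some $z\in Z$. Such a block lies in $B(z,4k)$, and therefore in the region of $M_z$. Thus a cluster has at most $\Delta^{4k+1}$ nodes in frozen blocks.

Let $\Sigma_C$ consist of the labelings of $C$ in which
\begin{itemize}
\item a node of a frozen block has label $0$ if it belongs to a marker, and label $1$ otherwise;
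\item every block that is not frozen has a node with a nonzero label.
\end{itemize}
The first requirement costs at most $b\Delta^{4k+1}\leq\eps|C|/4$ bits. The second costs at most $-\log(1-2^{-k})\leq2^{1-k}\leq\eps/4$ bits per block. This proves the second property.

For the third property, consider the connected components of the subgraph induced on the nodes with label $0$. We claim that the markers are exactly those components that contain a ball $B(u,2k)$. A marker is such a ball, all its labels are $0$, and all nodes outside it that are adjacent to it have label $1$. So it is such a component. Conversely, suppose that all labels in $B(u,2k)$ are $0$. This ball contains the block of $u$, so that block is frozen. Then $u$ belongs to a marker, and this marker is its component.

Markers have diameter at most $4k$. By the claim, a node can list all markers within distance $O(K)$ of it in $O(K)$ rounds. From this list it computes its region. The clusters, the blocks and the sets $\Sigma_C$ were defined canonically from the region and its marker, so the node can compute them as well.
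\end{proof}

\subsection{Prices}

The next lemma concerns an abstract assignment problem. There are finitely many \emph{items} and \emph{bins}. Item $v$ has a size $s_v\geq0$ and a nonempty set $\Gamma(v)$ of allowed bins, and bin $C$ has a capacity $c_C\geq0$. Two distinct bins are \emph{adjacent}, written $C\sim C'$, if both are allowed for some item. We write $\Gamma(U)=\bigcup_{v\in U}\Gamma(v)$.

\begin{lemma}\label{lem:prices}
Let $N\geq5$ be an integer. Suppose that every bin $C$ has at most $N$ adjacent bins and satisfies $c_C+1\leq N$ and $\sum_{v:\,C\in\Gamma(v)}s_v\leq N$. Suppose also that
\begin{equation}\label{eq:bin hall}
\sum_{v\in U}s_v\leq\sum_{C\in\Gamma(U)}c_C\qquad\text{for every set of items }U .
\end{equation}
Then there are integers $\pi_C$, with $|\pi_C-\pi_{C'}|\leq N^3$ whenever $C\sim C'$, such that the weights
\begin{equation}\label{eq:weights}
w_{v,C}=\frac{e^{-\pi_C/N}}{\sum_{C'\in\Gamma(v)}e^{-\pi_{C'}/N}}\qquad(C\in\Gamma(v))
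\end{equation}
satisfy $\sum_{v:\,C\in\Gamma(v)}s_vw_{v,C}\leq c_C+8$ for every bin $C$.
\end{lemma}

The prices come from minimizing a smoothed dual objective, to which we add a penalty for large ratios between neighbors. The penalty is strong enough to bound every ratio, and weak enough to move each load by only a constant.

\begin{proof}
For a vector $t=(t_C)$ of positive reals let
$$\mu_v(t)=\Big(\sum_{C\in\Gamma(v)}t_C^{-N}\Big)^{-1/N}\leq\min_{C\in\Gamma(v)}t_C,$$
and define
$$F(t)=\sum_Cc_Ct_C-\sum_vs_v\mu_v(t)+\frac1{N^3}\sum_{(C,C'):\,C\sim C'}\frac{t_C^2}{t_{C'}}+\sum_C(t_C-\ln t_C),$$
where the third sum is over ordered pairs.

For $\theta>0$ let $U_\theta$ be the set of items all of whose allowed bins have $t_C>\theta$. By \eqref{eq:bin hall},
$$\sum_vs_v\mu_v(t)\leq\int_0^\infty\sum_{v\in U_\theta}s_v\,d\theta\leq\int_0^\infty\sum_{C:\,t_C>\theta}c_C\,d\theta=\sum_Cc_Ct_C .$$
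Hence $F(t)\geq\sum_C(t_C-\ln t_C)$, which tends to infinity when any coordinate tends to $0$ or to $\infty$. So $F$ attains its minimum. Let $t$ be a minimizer.

For $C\in\Gamma(v)$ put $p_{v,C}=(\mu_v(t)/t_C)^N$. For each $v$ these numbers sum to $1$, and $\partial\mu_v/\partial t_C=p_{v,C}^{1+1/N}$. Below, sums over $v$ range over the items for which $C$ is allowed. The equation $\partial F/\partial t_C=0$ reads
$$\sum_vs_vp_{v,C}^{1+1/N}+\frac1{N^3}\sum_{C'\sim C}\Big(\frac{t_{C'}}{t_C}\Big)^2+\frac1{t_C}=c_C+1+\frac2{N^3}\sum_{C'\sim C}\frac{t_C}{t_{C'}} .$$
Let $R$ be the largest ratio $t_{C'}/t_C$ over adjacent bins, or $R=1$ if there are none. Then for every $C$,
\begin{equation}\label{eq:stationary}
\sum_vs_vp_{v,C}^{1+1/N}+\frac1{N^3}\sum_{C'\sim C}\Big(\frac{t_{C'}}{t_C}\Big)^2\leq c_C+1+\frac{2R}{N^2}.
\end{equation}

We use \eqref{eq:stationary} twice. First, take $C$ to be a bin with $t_{C'}/t_C=R$ for some $C'\sim C$, if there is one. This gives $R^2\leq N^4+2NR$, and so in all cases $R\leq N^2+2N\leq2N^2$. Second, substitute this bound back to get $\sum_vs_vp_{v,C}^{1+1/N}\leq c_C+5$ for every $C$. For $0<p\leq1$ we have $p-p^{1+1/N}\leq p\ln(1/p)/N\leq1/N$. Since $\sum_vs_v\leq N$, it follows that
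$$\sum_vs_vp_{v,C}\leq c_C+6 .$$

Finally, set $\pi_C=\lfloor N^2\ln t_C\rfloor$. Then $t_C^{-N}\leq e^{-\pi_C/N}\leq e^{1/N}t_C^{-N}$, and therefore $w_{v,C}\leq e^{1/N}p_{v,C}\leq p_{v,C}+2/N$. This adds at most $2$ to each load. For adjacent bins, $|\pi_C-\pi_{C'}|\leq N^2\ln(2N^2)+1\leq N^3$, since $N\geq5$.
\end{proof}

\subsection{The full construction}

We now prove Theorem~\ref{thm:main}. Set
$$A=\frac{(\Delta+1)^3b}{\eps},\qquad K=\Big\lceil\max\Big\{A^9,\ \frac{4b\Delta^{4k+1}}{\eps}\Big\}\Big\rceil,\qquad N=(\Delta+1)^3bK,$$
and let $Q$ be the power of two with $N\leq Q<2N$. Note that $A\geq27$ and $N\leq AK\leq K^2$. Since $1/\eps\leq\Delta^{\log(1/\eps)}$, we have $K=b^9\Delta^{O(\log(2/\eps))}$.

We encode each connected component separately. In $K$ rounds a node can tell whether its component has fewer than $K$ nodes. For such a component the Hall condition gives $\prod_vm_v\leq\prod_vq_v$, and we use the canonical injection of source words into labelings. So assume that $G$ is connected and has at least $K$ nodes. Fix the clusters and the sets $\Sigma_C$ given by Lemma~\ref{lem:clusters}.

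\paragraph{The fractional assignment:}
The items are the nodes and the bins are the clusters. Let $\Gamma(v)$ be the set of clusters that meet $B(v,1)$, and let
$$s_v=\log m_v,\qquad c_C=\sum_{u\in C}(\log q_u-\eps).$$
Every term $\log q_u-\eps$ is nonnegative, and the clusters in $\Gamma(U)$ cover $B(U,1)$. So the $(1,\eps)$-Hall condition implies \eqref{eq:bin hall}.

The items for which $C$ is allowed are the nodes of $B(C,1)$, and there are at most $(\Delta+1)|C|\leq(\Delta+1)^2K$ of them. Each has size at most $b$ and at most $\Delta$ other allowed bins. Also $c_C\leq(\Delta+1)bK$. Thus all hypotheses of Lemma~\ref{lem:prices} hold. Fix the prices $\pi_C$ and the weights $w_{v,C}$ that it provides.

\paragraph{Rounding:}
For every node $v$, divide $[Q]$ into consecutive intervals $I_{v,C}$, one for each $C\in\Gamma(v)$ in order. Their endpoints are obtained by rounding down $Q$ times the partial sums of the weights $w_{v,C}$, so $|I_{v,C}|\leq Qw_{v,C}+1$.

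Each cluster $C$ will have a hash function $f_C\in\mathcal{H}_Q$. Number the nodes of each cluster $0,1,2,\ldots$ by increasing identifier; there are at most $N\leq Q$ of them. If $v$ is node number $i$ of the cluster $C'$, its \emph{host} is the cluster $C\in\Gamma(v)$ for which $f_{C'}(i)\in I_{v,C}$. Let $L_C$ be the total size of the items whose host is $C$.

\begin{lemma}\label{lem:rounding}
The hash functions can be chosen so that $L_C\leq c_C+9+\eps|C|/4$ for every cluster $C$.
\end{lemma}

\begin{proof}
Choose them independently and uniformly. Then $\Ex L_C\leq c_C+8+N/Q\leq c_C+9$. The load $L_C$ is a sum of at most $(\Delta+1)|C|$ variables with values between $0$ and $b$, and these are $6$-wise independent. By Lemma~\ref{lem:tail}, the stated bound fails for $C$ with probability at most
$$\frac{729\,(\Delta+1)^3|C|^3b^6}{(\eps|C|/4)^6}\leq\frac{729\cdot4^6}{(\Delta+1)^{15}}\cdot\frac{A^6}{K^3}\leq\frac{A^6}{K^3},$$
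where we used $729\cdot 4^6<3^{15}$.

The cluster of a node $v$ belongs to $\Gamma(v)$. Hence $L_C$ depends only on the hash functions of $C$ and of the clusters adjacent to it. So each bad event shares variables with at most $N+N^2\leq4N^2-1$ others. As $e\cdot(A^6/K^3)\cdot4N^2\leq4eA^8/K\leq 4e/A<1$, Lemma~\ref{lem:lll} applies.
\end{proof}

Fix such hash functions. None of the choices made so far depends on the data.

\paragraph{Encoding:}
The \emph{header} of $C$ is the pair $(\pi_C\bmod(2N^3+1),\,f_C)$. We write it as an integer $a_C\in[H]$, where $H=(2N^3+1)Q^6$. The \emph{payload} of $C$ is the list of the symbols $x_v$ of the nodes whose host is $C$, in order of identifier. We write it in mixed radix as an integer $g_C\in[2^{L_C}]$. The cluster stores element number $a_C+Hg_C$ of $\Sigma_C$, counting from $0$ in lexicographic order.

\paragraph{Analysis:}
\begin{itemize}
\item {\bf Space.} We have $H\leq192N^9\leq N^{10}\leq K^{20}$. Since $K\geq27^9$ and $1/\eps\leq A\leq K^{1/9}$,
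$$\log H+9\leq21\log K\leq K^{8/9}/4\leq\eps|C|/4 .$$
Together with Lemmas~\ref{lem:rounding} and~\ref{lem:clusters} this gives
$$\log H+L_C\leq c_C+\eps|C|/2\leq\log|\Sigma_C| .$$
So the required element of $\Sigma_C$ exists.

\item {\bf Decoding.} By Lemma~\ref{lem:clusters}, in $O(K)$ rounds a node $v$ learns every cluster $C$ that meets $B(v,2K+3)$, together with $\Sigma_C$ and the labeling stored on $C$. From these it computes $a_C+Hg_C$, and hence $a_C$ and $g_C$. This step does not require knowing which items are hosted by $C$.

For any node $u$, the clusters in $\Gamma(u)$ are pairwise adjacent, so their prices differ by at most $N^3$. Their headers therefore determine these differences exactly, and the weights \eqref{eq:weights} depend only on the differences. Thus the host of $u$ is determined by the clusters that meet $B(u,1)$ and their headers.

Node $v$ first computes its own host $C$. It then computes the host of every node of $B(C,1)$, which is possible because $B(C,2)\subseteq B(v,2K+3)$. Now it knows the list of items hosted by $C$ and their alphabet sizes, and it reads $x_v$ from $g_C$.

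\item {\bf Updates.} Changing $x_v$ changes only the payload of the host of $v$, and so only the labels of one cluster.
\end{itemize}

The decoder uses $O(K)$ rounds. This proves Theorem~\ref{thm:main}. \qed

\subsection{Edge labelings}

\begin{proof}[Proof of Corollary~\ref{cor:edges}]
Let each edge be owned by its endpoint with the smaller identifier. The source symbol of a node $v$ is the list of values on the edges it owns. So $m_v=m^{j}\leq2^b$ if $v$ owns $j$ edges. All edges owned by nodes of $U$ lie in $E(B(U,1))$. Hence \eqref{eq:edge hall} with $W=B(U,1)$ gives the $(1,\eps)$-Hall condition, and Theorem~\ref{thm:main} applies. One extra round lets the nodes compute the numbers $m_v$, and one more lets the owners inform the other endpoints.

For the last statement take $m=2$, $b=\Delta$, $\eps=1/2$ and $\log q_v=\lfloor\deg(v)/2\rfloor+1$. Then $|E(W)|\leq\sum_{v\in W}\deg(v)/2\leq\sum_{v\in W}(\log q_v-1/2)$.
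\end{proof}

The statements about forests and planar graphs follow from $|E(W)|\leq|W|$ and $|E(W)|\leq3|W|$, with $\eps=\log(3/2)$ and $\eps=\log(9/8)$ respectively.

\section{The critical alphabet size}

We now prove Theorem~\ref{thm:regular}. If $q^2>m^d$, apply Corollary~\ref{cor:edges} with $\eps=\min\{1,\log q-\frac d2\log m\}$. If $q^2=m^d$ and $m$ is a perfect square, write each edge value as two digits in base $\sqrt m$, and store one at each endpoint. If $q^2<m^d$, there are fewer node labelings than edge labelings. The remaining case is $q^2=m^d$ with $m$ not a perfect square. Here $d$ must be even, and the following lemma completes the proof.

\begin{lemma}
Let $d\geq2$ be even, let $q^2=m^d$ and let $T\geq 0$. Let $n$ be sufficiently large in terms of $d,m,T$. If some $T$-round decoder for $m$-ary edge labelings works in all $d$-regular graphs with identifiers $1,\ldots,n$ and $q$-ary node labels, then $m$ is a perfect square.
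\end{lemma}

The idea is to count the solutions of the decoding equations on a chain whose two ends are mirror images of each other. The count is an odd power of $m$. It also splits into equal contributions from the two ends.

\begin{proof}
The \emph{output} on an edge $e$ will mean the value computed for $e$ by its endpoint with the smaller identifier. It depends only on the \emph{view} of $e$, which is the subgraph induced on $B(e,T)$ with its identifiers and labels. A view has at most $\nu=2d^{T+1}$ nodes. We may assume that the decoder gives some output on every possible view.

\paragraph{Removing the identifiers.}
Let $n_0$ be an upper bound on the sizes of the rings built below; it can be chosen depending only on $d,m,T$. Color each $\nu$-subset $S$ of the identifiers by the table of outputs on all views whose identifiers form an initial segment of $S$, with each identifier replaced by its position in $S$. The number of colors does not depend on $n$. By Ramsey's theorem there is a homogeneous set of size $n_0+\nu$. Let $I$ consist of its $n_0$ smallest elements. On views with identifiers from $I$, the output depends on the identifiers only through their relative order.

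Let $R$ be a $d$-regular graph with identifiers from $I$. Since $d$ is even, we can extend it to a $d$-regular graph on $n$ nodes by adding another component. So the map from node labelings of $R$ to outputs on the edges of $R$ is onto. Both sets have size $q^{|V(R)|}=m^{|E(R)|}$, so this map is a bijection.

\paragraph{Chains and rings.}
A \emph{link} is a copy of $K_{d+1}$ with one edge removed. The endpoints of the removed edge are its left and right terminals. A \emph{chain} is a sequence of links in which the right terminal of each link is joined to the left terminal of the next by a \emph{connecting edge}. Closing a chain cyclically gives a \emph{ring}, which is $d$-regular. With $s=d(d+1)/2$, a link has $s-1$ edges and $q^{d+1}=m^s$ labelings.

Let $h=T+1$. Take two chains $J$ and $W$ of $2h$ links each, and give all their nodes distinct ranks. Let $\bar J$ and $\bar W$ be their mirror images, in which nodes keep their ranks. Our rings alternate between copies of $J$ or $\bar J$ and copies of $W$ or $\bar W$. In each ring we assign identifiers from $I$ in increasing order of rank, breaking ties arbitrarily. Two nodes of equal rank are separated, in both directions around the ring, by a whole piece of the other kind. So no view contains a tie, and the output on an edge depends only on the ranks and labels in its view.

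The \emph{center} of a copy of $J$ or $\bar J$ is the connecting edge after its $h$th link. The view of the center lies inside this copy. Call a labeling of $J$ a \emph{state} if the output on the center is $0$. The states of $\bar J$ are the same. Let $D\leq q^{2h(d+1)}$ be the number of states.

For states $\sigma,\tau$, consider the chain $JWJ$ with $\sigma$ on the first copy of $J$ and $\tau$ on the second. The views of all edges between the two centers lie inside this chain. Let $P_{\sigma,\tau}$ be the number of labelings of $W$ for which all these edges have output $0$. Define matrices $X$ and $Y$ in the same way from the chains $JW\bar J$ and $\bar JWJ$. The chain $\bar J\bar W\bar J$ is the mirror image of $JWJ$, so its matrix is $P^\tp$.

\paragraph{A power of $P$ has rank one.}
Every ring has exactly one labeling with all outputs $0$. In particular $D\geq1$. For the ring $(JW)^{2j}$ the number of such labelings is $\tr(P^{2j})$, so $\tr(P^{2j})=1$ for $j=1,\ldots,D$. By Newton's identities, the characteristic polynomial of $P^2$ is $\lambda^{D-1}(\lambda-1)$. Hence $P^{2D}$ has rank one. As it is an integer matrix, $P^{2D}=\alpha\beta^\tp$ for some integer vectors $\alpha,\beta$.

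Now consider the ring
$$R=(JW)^{2D}\,JW\,(\bar J\bar W)^{2D}\,\bar JW .$$
Counting its labelings with all outputs $0$ gives
$$1=\tr\big(P^{2D}X(P^\tp)^{2D}Y\big)=(\beta^\tp X\beta)(\alpha^\tp Y\alpha).$$
Both factors are integers, so $\beta^\tp X\beta=\pm1$.

\paragraph{Counting in two ways.}
Let $L$ be the chain obtained from $R$ by deleting the last copy of $W$. Let $E_0$ be the set of edges of $L$ from its first center to its last center, including both. The outputs on $E_0$ depend only on the labels of $L$. Let $\Lambda$ be the number of labelings of $L$ for which they are all $0$. Summing over the states at the two ends,
$$\Lambda=\one^\tp P^{2D}X(P^\tp)^{2D}\one=(\one^\tp\alpha)^2\,(\beta^\tp X\beta)=\pm(\one^\tp\alpha)^2 .$$
Since $\Lambda\geq0$, it is a perfect square.

On the other hand, suppose that there are $\ell$ links between the first and the last center. Then $L$ has $\ell+2h$ links, and $|E_0|=\ell(s-1)+(\ell+1)=\ell s+1$. Decoding on $R$ is a bijection, so uniformly random labels give uniformly random outputs on $E_0$. Therefore
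$$\Lambda=\frac{m^{(\ell+2h)s}}{m^{\ell s+1}}=m^{2hs-1}.$$
An odd power of $m$ is a perfect square only if $m$ is one.
\end{proof}

\section{Discussion}

Up to an arbitrarily small slack, the only obstacle to local decompression in bounded-degree graphs is counting. The weak point of our scheme is its radius. The constants are large, and the exponent of $\Delta$ grows with $\log(1/\eps)$. This growth comes only from the markers, which are whole balls of radius $\Theta(\log(2/\eps))$. The prices and the rounding need clusters of size just polynomial in $\Delta b/\eps$. It would be interesting to make the radius polynomial in all three parameters, and to find the smallest radius with which two bits suffice in $3$-regular graphs.

At the critical alphabet size we rule out a constant number of rounds, but the Ramsey argument gives only a very slowly growing lower bound. We do not know the true number of rounds in this case. Theorem~\ref{thm:regular} also shows that decodability without slack depends on the arithmetic of the alphabet sizes. A characterization of this boundary case beyond regular graphs remains open.

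\end{document}
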